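\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathbf e}
\newcommand{\uu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\,{}^t}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Thomae's formula over a curve of arbitrary genus]
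{Degenerations of abelian coverings and Thomae's formula
over a curve of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Thomae's formula for abelian coverings $C\to X$ of a compact
Riemann surface $X$ of arbitrary genus, and compute its absolute constant.
The formula expresses the theta function of $C$ with a Galois invariant
characteristic by theta functions and the prime form of $X$ and one period
determinant. If the covering has no unramified subcovering, we also determine
the root of unity in the formula for the square of the theta function.
For triple coverings of $\PP^1$ this sharpens a theorem of Matsumoto and
Terasoma. In positive genus it proves the $\Theta$-$\theta$ identity
conjectured by Mukhi, Murthy and Wu, and gives a Thomae formula for Prym
varieties.
\end{abstract}

\maketitle

\section{Introduction}

Take real numbers $\lambda_1>\dots>\lambda_4$, and let $A$ be the cycle over
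$[\lambda_3,\lambda_2]$ on the elliptic curve $y^2=\prod_j(x-\lambda_j)$.
For the purely imaginary period normalized along $A$, Jacobi's formula reads
$$
\vartheta[0,0](0)^2=\frac1{2\pi}
\sqrt{(\lambda_1-\lambda_3)(\lambda_2-\lambda_4)}\ \Big|\int_A\frac{dx}y\Big|.
$$

Thomae \cite{T} found the corresponding identity for hyperelliptic curves.
It was extended to certain cyclic coverings of $\PP^1$ by Bershadsky--Radul
\cite{BR} and Nakayashiki \cite{N}, and to all abelian coverings of $\PP^1$ by
Kopeliovich--Zemel \cite{KZ}. These extensions contain an undetermined
constant. The constant was computed by degeneration for hyperelliptic curves
in \cite{F} and for one family of cyclic coverings in \cite{EG}.
Matsumoto and Terasoma \cite{MT} treated all cyclic triple coverings of
$\PP^1$. They found the sixth power of the constant in the formula for
$\vartheta^6$.

Less is known for a covering $C\to X$ whose base has positive genus.
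Decompositions of theta functions of $C$ into products of theta functions of
$X$ go back to Schottky and Jung; see Fay \cite[Ch.~IV, V]{F} for double
coverings, and Accola \cite{Ac}. A Thomae formula should evaluate the factor of
proportionality. For cyclic coverings of an elliptic curve with two branch
points, its value was conjectured by Mukhi, Murthy and Wu \cite{MMW}, and the
case of degree two was proved in \cite{MM}. Recently Nakano
\cite[Theorem B]{Nk} obtained a Thomae formula for the Prym varieties of triple
coverings of elliptic curves with four branch points.

Here we treat every abelian covering of every curve. Let $G$ be the Galois
group, $n$ its order, and $g$, $h$ the genera of $C$, $X$. Let $n_j$ be the
ramification index over the branch point $\lambda_j$. For an equi-distributed
characteristic $e$, our formula (Theorem \ref{main}) is
\begin{gather*}
\vartheta_C[e](0)^2=\epsilon\,\kappa\,D\,
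\prod_{i<j}E(\lambda_i,\lambda_j)^{2\sum_\chi q_i(\chi)q_j(\chi)}
\prod_{\chi\in\widehat G}
\vartheta_X[e_\chi]\Big(\sum_jq_j(\chi)\lambda_j\Big)^2,\\
\kappa=(2\pi)^{nh-g}\,n^{-(g+1)/2}\prod_jn_j^{n/(4n_j)}.
\end{gather*}
Here $E$ is the prime form of $X$, the $q_j(\chi)$ are local exponents, and $D$
is an explicitly normalized period determinant. The factor $\epsilon$ has
absolute value one, and is a root of unity if $e$ is rational. The theorem
also covers the other invariant characteristics, and it gives the whole theta
function. If $C\to X$ has no nontrivial unramified subcovering, we determine
$\epsilon$ exactly for a specific choice of symplectic basis. This case includes
all abelian coverings of $\PP^1$ and all ramified cyclic coverings of prime
degree. For the other coverings we do not give a closed expression for
$\epsilon$.

The proof combines the variational method of Thomae, in the form with
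Szeg\H{o} kernels used in \cite{N}, \cite{KZ}, with an induction over
degenerations as in \cite{MT}. The functions $\Psi$ and $\langle\ \rangle$
below are those of Fay's addition theorems \cite[Ch.~II]{F} and of chiral
bosonization \cite{VV}. The induction in \cite{MT} starts from a variant of the
Chowla--Selberg formula. We instead glue a covering to the covering with
inverse monodromy and degenerate the result to rational curves.

The paper is organized as follows. Section 2 recalls the classical results that
we use. In Section 3 we define the factor of proportionality $Z$ and the
determinant $D$. In Section 4 we show that $Z^2/D$ does not depend on the branch
points, and in Section 5 we study its degenerations. The main theorem is stated
and proved in Section 6. Section 7 treats triple coverings of $\PP^1$, the
conjecture of \cite{MMW}, and Prym varieties.

\section{Results of Riemann, Rauch and Fay}

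We put $\ee(x)=\exp(2\pi ix)$. Let $X$ be a compact Riemann surface of genus $h$
with a symplectic basis $\{A_k,B_k\}$. Let $v=(v_1,\dots,v_h)$ be the
holomorphic differentials with $\int_{A_k}v_l=\delta_{kl}$, and put
$T=(\int_{B_k}v_l)$. For $\xi=(\alpha,\beta)\in\RR^{2h}$ we set
$$
\vartheta_X[\xi](z)=\sum_{k\in\ZZ^h+\alpha}
\ee\big(\tfrac12kT\tr k+k\tr(z+\beta)\big).
$$
Let $\tilde X\subset\CC$ be the universal covering of $X$, with coordinate $x$.
For $h=0$ we put $\tilde X=\PP^1-\{\infty\}$. Differentials and
half-differentials are written as functions by means of $dx$ and $\sqrt{dx}$.

The prime form $E(x,y)=-E(y,x)=x-y+O((x-y)^3)$ vanishes, simply, exactly when
$x$ and $y$ have the same image in $X$. For a deck transformation $\gamma$ of
class $\sum(\mu_kA_k+\nu_kB_k)$ we have
\begin{equation}\label{quasi}
E(\gamma x,y)=\pm\gamma'(x)^{1/2}\,
\ee\Big(-\tfrac12\nu T\tr\nu-\sum_k\nu_k\int_y^xv_k\Big)E(x,y).
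\end{equation}
For $h=0$ we have $E=x-y$ and $\vartheta_X=1$. The bidifferential
$W=\partial_x\partial_y\log E$ is characterized by its only pole $(x-y)^{-2}$
and the vanishing of its $A$-periods.

Let $\fd=\sum c_iu_i$ be an ordered formal sum of points of $\tilde X$ with
rational coefficients. If $\deg\fd=0$, we put $\int_\fd=\sum c_i\int^{u_i}$ and
write $\vartheta_X[\xi](\fd)$ for $\vartheta_X[\xi](\int_\fd v)$. After choosing
logarithms, we define
$$
\cE(\fd)=\prod_{i<j}E(u_i,u_j)^{c_ic_j},\qquad
\Psi_X[\xi](\fd)=\begin{cases}\vartheta_X[\xi](\fd)\,\cE(\fd)&\deg\fd=0,\\
0&\deg\fd\ne0.\end{cases}
$$
A \emph{list} $\uu$ is such a sum of variable points with coefficients $\pm1$.
We call its points positive or negative variables. For lists of degree zero,
each lying in a coordinate disc, we have
\begin{equation}\label{EW}
\begin{split}
\cE(\uu)&=\prod_{i<j}(u_i-u_j)^{c_ic_j}
\exp\Big(\frac12\int_\uu\int_\uu\big(W-(x-y)^{-2}\big)\Big),\\
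\cE(\uu+\uu')&=\cE(\uu)\cE(\uu')\exp\int_\uu\int_{\uu'}W .
\end{split}
\end{equation}

Fix $\fq=\sum q_j\lambda_j$ of integral degree. By \eqref{quasi},
$\Psi_X[\xi](\uu+\fq)$ is a multivalued half-differential in each positive
variable. Its multipliers are constants of absolute value one, independent of
$\uu$. Let $\cL_X(\xi,\fq)$ be the sheaf of half-differentials with these
multipliers which are holomorphic outside the $\lambda_j$, and are
$(x-\lambda_j)^{q_j}$ times a holomorphic function at $\lambda_j$. It is a line
bundle of degree $h-1-\deg\fq$, with Serre dual $\cL_X(-\xi,-\fq)$. Every system
of unitary multipliers with local values $\ee(q_j)$ occurs for exactly one $\xi$
modulo $\ZZ^{2h}$. In particular $\cL_X(\xi)=\cL_X(\xi,0)$ runs over all line
bundles of degree $h-1$.

We use the following known results.

\smallskip\noindent
{\bf (F1)} (Riemann; \cite[Ch.~I]{F}.) If $\deg(\uu+\fq)=0$, then
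$\vartheta_X[\xi](\uu+\fq)=0$ if and only if $\cL_X(\xi,\fq)(-\uu)$ has a nonzero
section.

\smallskip\noindent
{\bf (F2)} (\cite{At}, \cite{J}.) Let $c(s)$ be a smooth simple closed curve of
class $A_k$ (resp.\ $B_k$), and $f$ a meromorphic section of
$\cL_X(\alpha,\beta)$. Going once around $c$ multiplies $f(c(s))\sqrt{c'(s)}$ by
$-\ee(\alpha_k)$ (resp.\ $-\ee(-\beta_k)$). Indeed, for every half-integral
$\xi$, Johnson's quadratic form of $\cL_X(\xi)$ has Arf invariant
$4\alpha\tr\beta$. So for $\xi=0$ it vanishes on all $A_k,B_k$, which is the
assertion for $\xi=0$. The general case follows from the quasi-periodicity of
$\vartheta_X$.

\smallskip\noindent
{\bf (F3)} (\cite[Ch.~I, II]{F}, \cite{I}.) Let $\{A'_k,B'_k\}$ be another
symplectic basis, and $\xi'$ a characteristic for it which defines the same line
bundle as $\xi$. Then
$$
\Psi'_X[\xi'](\uu)^2=c\,\det\Big(\int_{A'_k}v_l\Big)\,\Psi_X[\xi](\uu)^2 .
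$$
Here $c$ is a constant with $|c|=1$, and it is a root of unity if $\xi$ is
rational.

\smallskip\noindent
{\bf (F4)} (Rauch \cite{R}; see also \cite{N}.) Let $\pi:C\to X$ be a covering
with a moving branch point $\lambda$. Let $w,\tau,W$ be the normalized
differentials, the period matrix and the bidifferential of $C$, written in the
coordinate $x$ of the base. For a function $F$ on $C$ near $\pi^{-1}(\lambda)$,
put $\Res F=\sum_{\pi(P)=\lambda}\Res_P(F\,dx)$. Then, for fixed $\pi(P)$ and
$\pi(Q)$,
\begin{gather*}
\partial_\lambda W(P,Q)=\Res W(P,\cdot)W(Q,\cdot),\\
\partial_\lambda w_k(P)=\Res W(P,\cdot)w_k,\qquad
\partial_\lambda\tau_{kl}=2\pi i\Res w_kw_l .
\end{gather*}
The usual proof compares principal parts and $A$-periods, and is valid for any
base.

\smallskip\noindent
{\bf (F5)} (\cite[Ch.~III]{F}, \cite{Y}, \cite{HN}.) Let $C_t$ ($t>0$) be
obtained from a connected nodal curve by opening each node as $zz'=t$. Take a
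symplectic basis which contains symplectic bases of the components, and whose
other $A$-cycles are the vanishing cycles outside a spanning tree of the dual
graph. The spaces $H^0(C_t,\Omega^1)$ extend to a vector bundle at $t=0$. Its
fiber there consists of the differentials with at most simple poles and opposite
residues at the nodes. As $t\to0$, the normalized differentials converge away
from the nodes, and those belonging to a component tend to its normalized
differentials. The form $W(P,Q)$ tends to the bidifferential of a component if
$P,Q$ both lie on it, and to $0$ otherwise. Moreover
$$
\tau=\begin{pmatrix}\tau'+o(1)&O(1)\\ O(1)&\frac{\log t}{2\pi i}S+O(1)\end{pmatrix},
$$
where $\tau'$ is the direct sum of the period matrices of the components and $S$
is positive definite.

\begin{lemma}\label{lead}
Let $M=\cL_X(\xi,\fq)$, let $M^*$ be its Serre dual, and put
$\Psi(\uu)=\Psi_X[\xi](\uu+\fq)$.
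\begin{enumerate}
\item $\Psi$ is alternating in the entries of $\uu$. It is a meromorphic section
of $M$ in the positive and of $M^*$ in the negative variables. Its poles are
simple, they occur only where variables of opposite sign meet, and
$\lim_{x\to y}(x-y)\Psi(x-y+\uu)=\Psi(\uu)$.
\item $\Psi(\uu)=0$ if $\uu$ has fewer than $h^0(M)$ positive variables.
With $h^0(M)$ positive and $h^1(M)$ negative variables, $\Psi$ is a nonzero
element of $\det H^0(M)\otimes\det H^0(M^*)$. We call it the leading term.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the definition. In the first case of (2), $M(-\uu)$ always has
a section. In the second case it has none for general $\uu$, and the residues of
$\Psi$ vanish by the first case. Now apply (F1).
\end{proof}

\section{Invariant characteristics and period determinants}

\subsection{Local exponents}
Let $\pi:C\to X$ be a connected Galois covering with abelian group $G$ of order
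$n$. We choose a symplectic basis of $C$, and denote its genus, normalized
differentials and period matrix by $g,w,\tau$. The branch points are represented
by $\lambda_1,\dots,\lambda_m\in\tilde X$, where $m\ge0$. For $h=0$ this means
that $\infty$ is not a branch point. A small positive loop around $\lambda_j$
acts on the sheets by an element $\rho_j\in G$ of order $n_j$. For
$\chi\in\widehat G$ we define
$$
\chi(\rho_j)=\ee(-a_j(\chi)),\quad 0\le a_j(\chi)<1,\qquad
\fa_\chi=\sum_ja_j(\chi)\lambda_j .
$$
The degree of $\fa_\chi$ is an integer. We order $G$ and $\widehat G$, and write
$\one$ for the trivial character.

We choose a base point $o\in\tilde X$ away from the branch points, and a point of
$C$ over it. Multivalued functions on $X$ and on $C$ are regarded as germs at
$o$ in the coordinate $x$. We fix $\log E(\lambda_i,\lambda_j)$ for $i<j$, and
$\log E(x,\lambda_j)$ near $o$.

A characteristic $e\in\RR^{2g}$ is \emph{invariant} if $L=\cL_C(e)$ is the line
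bundle of a $G$-invariant divisor. We then fix a lift of the action of $G$ to
$L$, and decompose $\pi_*L=\bigoplus_\chi L_\chi$ into eigensheaves. Put
$$
Q_j=\Big\{\frac{2k+1-n_j}{2n_j}\ \Big|\ 0\le k<n_j\Big\}.
$$

\begin{lemma}\label{exponents}
We have $L_\chi=\cL_X(e_\chi,\fq_\chi)$ with $e_\chi\in\RR^{2h}$ and
$\fq_\chi=\sum_jq_j(\chi)\lambda_j$, where
$$
q_j(\chi)\in Q_j,\qquad q_j(\chi)\equiv q_j(\one)-a_j(\chi)\pmod\ZZ .
$$
Conversely, any $e_\one$ and any $q_j(\one)\in Q_j$ with integral sum arise from
an invariant characteristic. Each $e_\chi$ is rational if and only if $e$ is.
\end{lemma}

\begin{proof}
For a section $f$ of $L$, the density $|f|^2|dx|$ is single valued. An element of
$G$ changes it, apart from pull-back, by a positive factor independent of $f$,
whose logarithm is harmonic on $C$. This factor is constant, and it is $1$
because $G$ is finite. So an eigensection is a half-differential on $X$ with
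unitary multipliers. The multipliers of $L_\chi$ are those of $L_\one$ times
$\chi$.

For $\zeta=(x-\lambda_j)^{1/n_j}$, the form $\zeta^k\sqrt{d\zeta}$ is a constant
multiple of $(x-\lambda_j)^{(2k+1-n_j)/2n_j}\sqrt{dx}$. This gives the exponents.
Their sum is an integer since the product of the local multipliers is $1$.

Conversely, a meromorphic section of $\cL_X(e_\one,\fq_\one)$ has trivial local
multipliers on $C$. It is therefore a meromorphic section of some $\cL_C(e)$,
and its divisor is invariant. Finally, a characteristic is rational exactly when
the multipliers are roots of unity. This can be tested on a finite covering.
\end{proof}

We say that $e$ is \emph{equi-distributed} if $\deg\fq_\chi=0$ for all $\chi$.
As $\chi$ varies, $q_j(\chi)$ takes each value in $Q_j$ exactly $n/n_j$ times,
and so does $a_j(\chi)$ in $\{0,1/n_j,\dots,1-1/n_j\}$. Hence
\begin{equation}\label{weight}
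\sum_\chi q_j(\chi)=0,\qquad
d_j:=\sum_\chi q_j(\chi)^2=\frac12\sum_\chi a_j(\chi)(1-a_j(\chi))
=\frac n{12}\Big(1-\frac1{n_j^2}\Big).
\end{equation}

\subsection{A decomposition of the theta function}
Put $\Psi_\chi(\uu)=\Psi_X[e_\chi](\uu+\fq_\chi)$. For a list $\uu$ with $r$
positive and $r$ negative variables, we define
\begin{equation}\label{Phi}
\Phi(\uu)=n^{-r}\sum\operatorname{sgn}\cdot\prod_\chi\Psi_\chi(\uu_\chi).
\end{equation}
The sum runs over all distributions of the entries of $\uu$ into sublists
$\uu_\chi$. The sign is that of the permutation from $\uu$ to the concatenation
of the $\uu_\chi$. Note that $\Phi$ involves only theta functions and the prime
form of $X$.

\begin{proposition}\label{factor}
There is a unique number $Z\ne0$ such that $\Psi_C[e](\uu)=Z\,\Phi(\uu)$ for all
$r$ and $\uu$.
\end{proposition}

\begin{proof}
On $C$, the function $\Phi$ is an alternating meromorphic section of $L$ in the
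positive and of $L^*$ in the negative variables. It can have poles only at
$x=\rho y$, where $x$ is positive, $y$ is negative and $\rho\in G$.

In $\Phi(x-y+\uu)$, take the sum of the terms in which both $x$ and $y$ belong to
$\chi$. It is a $\chi$-eigensection in $x$ with residue $\Phi(\uu)/n$ at $x=y$.
So its residue at $x=\rho y$ is $\chi(\rho)\Phi(\uu)/n$. Summing over $\chi$, the
poles with $\rho\ne1$ cancel. Thus $\Phi$ has the properties in Lemma
\ref{lead}(1) for the bundle $L$.

Let $r_0=h^0(L)=\sum_\chi h^0(L_\chi)$. For $r<r_0$ both sides vanish. For
$r=r_0$, $\Phi$ is $n^{-r_0}$ times the exterior product of the leading terms of
the $\Psi_\chi$. So both $\Phi$ and $\Psi_C[e]$ are nonzero elements of
$\det H^0(L)\otimes\det H^0(L^*)$, and this defines $Z$. For $r>r_0$, the
difference $\Psi_C[e]-Z\Phi$ has no poles by induction. It is alternating in more
than $h^0(L)$ positive variables, so it is zero.
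\end{proof}

\subsection{The normalized period determinant}
We fix $\delta\in\frac12\ZZ^{2h}$, a nonzero meromorphic section $s$ of the spin
bundle $\cL_X(\delta)$, and a lift $\fs=\sum\nu_ip_i$ of its divisor to
$\tilde X$. The function $\sigma(x)=s(x)\prod_iE(x,p_i)^{-\nu_i}$ has no zeros or
poles on $\tilde X$, and we fix its logarithm. For $h\le1$ we may take
$s=\sqrt{dx}$ and $\sigma=1$, and for $h=0$ we always do so. For
$\fd=\sum c_iu_i$ of degree $h-1$, put
$$
\langle\fd\rangle_\xi=\vartheta_X[\xi](\fd-\fs)\,\cE(\fd)\prod_i\sigma(u_i)^{c_i}.
$$
Up to a constant, this is $\Psi_X[\xi](\fd-\fs)\prod_is(u_i)^{c_i}$.

The function $\langle x_1+\dots+x_h-y\rangle_\delta$ is a single valued
differential in each $x_l$ with at most one simple pole, so it is holomorphic.
In $y$ it is then a single valued function without poles. Hence
\begin{equation}\label{N}
\langle x_1+\dots+x_h-y\rangle_\delta=N\det(v_k(x_l))
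\end{equation}
with a constant $N$, which is nonzero by (F1). For $h=0$ we have $N=1$.

For $\chi\ne\one$, the $\chi$-part of $\pi_*\Omega^1_C$ is
$s\cdot\cL_X(f_\chi,-\fa_\chi-\fs)$ for some $f_\chi\in\mathbb Q^{2h}$. It has
$h^1=0$ and $h^0=r_\chi:=h-1+\deg\fa_\chi$. By the proof of Lemma \ref{lead},
$$
F_\chi=N^{-1}\langle x_1+\dots+x_{r_\chi}-\fa_\chi\rangle_{f_\chi}
$$
is a nonzero element of $\det H^0(C,\Omega^1)_\chi$. If $r_\chi=0$, it is a
number. We also put $r_\one=h$, $f_\one=\delta$ and $F_\one=\det(v_k(x_l))$.

\begin{definition}
Take bases $\eta_{\chi,1},\dots,\eta_{\chi,r_\chi}$ of $H^0(C,\Omega^1)_\chi$,
and write $\det(\eta_{\chi,k}(x_l))=c_\chi F_\chi$. Let $P$ be the matrix of
their $A$-periods, with the columns ordered lexicographically by $(k,\chi)$.
We define
$$
D=\frac{\det P}{\prod_\chi c_\chi},\qquad
\kappa=(2\pi)^{nh-g}n^{-(g+1)/2}\prod_jn_j^{n/(4n_j)},\qquad
\epsilon=\frac{Z^2}{\kappa D}.
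$$
\end{definition}

The number $D$ does not depend on the bases $\eta_{\chi,k}$. Up to sign, it is
the pairing of $\bigwedge_\chi F_\chi$ with $A_1\wedge\dots\wedge A_g$. For $h=0$
and $\eta_{\chi,k}=x^{r_\chi-k}\prod_j(x-\lambda_j)^{-a_j(\chi)}dx$, we get
\begin{equation}\label{D0}
D=\det P\cdot\prod_{i<j}(\lambda_i-\lambda_j)^{\sum_\chi a_i(\chi)a_j(\chi)}.
\end{equation}

The data on $X$ remain fixed from now on. We call the other choices a
\emph{marking}. They are the symplectic basis of $C$, the representatives of
$e,e_\chi,f_\chi$ modulo integers, the orderings, the base point, the logarithms
and the lifts $\lambda_j$. Let $\mathbb U$ be the group of roots of unity if $e$
is rational, and the unit circle otherwise. We write $a\sim b$ if
$a/b\in\mathbb U$.

\begin{lemma}\label{marking}
The class of $\epsilon$ modulo $\mathbb U$ does not depend on the marking.
\end{lemma}

\begin{proof}
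For the symplectic basis this is (F3). Moving the base point changes nothing,
and changing its sheet amounts to changing the basis. Representatives, orderings
and logarithms only contribute factors in $\mathbb U$.

Now replace $\lambda_j$ by $\gamma\lambda_j$, with $\gamma$ as in \eqref{quasi}.
The exponential factor coming from \eqref{quasi} is the one which converts the
shift of the argument of $\vartheta_X$ into a shift of the characteristic. Thus
$$
\Psi_X[\xi](\fd+c\cdot\gamma\lambda_j)\sim
\gamma'(\lambda_j)^{-c^2/2}\,\Psi_X[\xi+c(\nu,\mu)](\fd+c\lambda_j).
$$
Also $s(\gamma x)=\pm\gamma'(x)^{-1/2}s(x)$. So, modulo $\mathbb U$, $\Psi_\chi$
is multiplied by $\gamma'(\lambda_j)^{-q_j(\chi)^2/2}$, and $F_\chi$ by
$\gamma'(\lambda_j)^{a_j(\chi)(1-a_j(\chi))/2}$. By \eqref{weight}, both $Z^2$
and $D$ are multiplied by $\gamma'(\lambda_j)^{d_j}$.
\end{proof}

\section{Deformation of the branch points}

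We move the $\lambda_j$ and transport the marking, keeping $e$, $e_\chi$,
$f_\chi$ and $q_j(\chi)$ fixed. The equalities of multipliers which relate these
data persist, because the quotients of the multipliers are continuous and lie in
a fixed countable group.

For a function $S(x,y)$ with at most a simple pole on the diagonal, put
$$
\cT(S)=-\tfrac12\,\partial_x\partial_y\big((x-y)S\big)\big|_{y=x}.
$$
This is linear in $S$. On any curve, consider
$$
S=\frac{\vartheta[\xi](z+\int_y^xv)}{\vartheta[\xi](z)\,E(x,y)}
\cdot\frac{\phi(x)}{\phi(y)},\qquad
J=\sum_kv_k\,\partial_k\log\vartheta[\xi](z)+\frac{\phi'}\phi ,
$$
and put $R=(W-(x-y)^{-2})|_{y=x}$. Differentiating $\log((x-y)S)$, we get
\begin{equation}\label{T1}
2\cT(S)=J^2+\sum_{k,l}v_kv_l\,\partial_k\partial_l\log\vartheta[\xi](z)+R .
\end{equation}
If we write $S=(x-y)^{-1}+J(x)+S_1(x)(x-y)+\cdots$, then $\cT(S)=S_1+J'/2$. So
\begin{equation}\label{T2}
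\big(\partial_yS-(x-y)^{-2}\big)\big|_{y=x}=-\cT(S)+J'/2 .
\end{equation}

\begin{lemma}\label{ward}
Let $Y(\fd)$ be $\Psi_X[\xi](\fd)$ or $\langle\fd\rangle_\xi$, and let $\lambda$
be a point of $\fd$. Then
$$
\partial_\lambda Y(\fd)=\Res_{x=\lambda}\cT\big(Y(x-y+\fd)\big).
$$
\end{lemma}

\begin{proof}
For $\Psi_X$ with $\deg\fd\ne0$ both sides vanish. Otherwise we may assume
$Y(\fd)\ne0$, by continuity in $\xi$. Then $S=Y(x-y+\fd)/Y(\fd)$ has the above
form with $\phi(x)=E(x,\lambda)^c\phi_0(x)$. Here $c$ is the coefficient of
$\lambda$, and $\phi_0$ is regular and nonzero at $\lambda$. The factors of
$Y(\fd)$ which depend on $\lambda$ are $\vartheta[\xi](z)$ and
$\phi_0(\lambda)^c$. Hence $J=c(x-\lambda)^{-1}+J_0+O(x-\lambda)$ with
$cJ_0=\partial_\lambda\log Y(\fd)$. By \eqref{T1}, the residue of $\cT(S)$ is
$cJ_0$.
\end{proof}

\begin{proposition}\label{constant}
The number $\epsilon$ does not change when the branch points move.
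\end{proposition}

\begin{proof}
Let $\lambda=\lambda_j$, and let $W,R$ belong to $C$. We show that
\begin{equation}\label{ZD}
\partial_\lambda\log Z=-\tfrac12\Res R,\qquad \partial_\lambda\log D=-\Res R .
\end{equation}
Note that $\Res$ vanishes on eigenfunctions of nontrivial characters, and equals
$n\Res_{x=\lambda}$ on functions coming from $X$.

Take $\uu$ with $\Psi_C[e](\uu)\neq0$, and put $z=\int_\uu w$. For
$S=\Psi_C[e](x-y+\uu)/\Psi_C[e](\uu)$ we have $\phi'/\phi=\int_\uu W(x,\cdot)$.
By (F4) and \eqref{EW},
$$
\partial_\lambda z=\Res\,(w\,\phi'/\phi),\qquad
\partial_\lambda\log\cE(\uu)=\tfrac12\Res\,(\phi'/\phi)^2 .
$$
By the heat equation, the variation of $\tau$ contributes
$\frac12\Res\sum w_kw_l\,\partial_k\partial_l\vartheta_C[e](z)$ to
$\partial_\lambda\vartheta_C[e](z)$. Comparing with \eqref{T1}, we obtain
$$
\partial_\lambda\log\Psi_C[e](\uu)=\Res\cT(S)-\tfrac12\Res R .
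$$
On the other hand $S=\Phi(x-y+\uu)/\Phi(\uu)$. A term of \eqref{Phi} in which $x$
belongs to $\chi$ and $y$ to $\chi'$ contributes to $\cT(S)$ an eigenfunction of
$\chi/\chi'$. So only $\chi=\chi'$ contributes to $\Res\cT(S)$. The factor $n$ in
$\Res$ cancels the additional factor $1/n$ in \eqref{Phi}. By Lemma \ref{ward}
and the Leibniz rule, $\Res\cT(S)=\partial_\lambda\log\Phi(\uu)$. This proves the
first formula of \eqref{ZD}.

Next choose general points $x_{\chi,l}$ ($1\le l\le r_\chi$) and $y_0$ near $o$.
Put $\fd_\chi=\sum_lx_{\chi,l}-\fa_\chi$ for $\chi\ne\one$, and
$\fd_\one=\sum_lx_{\one,l}-y_0$. At these points
$F_\chi=N^{-1}\langle\fd_\chi\rangle_{f_\chi}\neq0$. For $\mu=(\chi,l)$, let
$\varphi_\mu(\eta)$ be the value at $x_{\chi,l}$ of the $\chi$-component of a
differential $\eta$. Put $V=\det(\varphi_\mu(w_k))$. Then
$$
DV=\pm\prod_\chi F_\chi .
$$
Let $w^\mu$ be the basis of $H^0(C,\Omega^1)$ dual to the $\varphi_\mu$. Put
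$$
\widetilde W(P,Q)=W(P,Q)-\sum_\mu w^\mu(P)\,\varphi_\mu(W(\cdot,Q)),
$$
and define $\widetilde R$ from $\widetilde W$ in the same way as $R$ from $W$.
By (F4),
$$
\partial_\lambda\log V=\Res\,(R-\widetilde R).
$$
As a differential in $P$, $\widetilde W$ is characterized by its only pole
$(x-y)^{-2}$ at $Q$ and by the vanishing of all $\varphi_\mu$. Consider
$$
K_\chi(x,y)=\langle x-y+\fd_\chi\rangle_{f_\chi}\big/\langle\fd_\chi\rangle_{f_\chi}.
$$
In $x$ this is a $\chi$-eigendifferential on $C$ which vanishes at the
$x_{\chi,l}$. It has simple poles on the orbit of $y$, with residue $1$ at $y$.
It has no other pole, except that $K_\one$ has simple poles of constant residue
over $y_0$. Therefore $\widetilde W=\frac1n\sum_\chi\partial_yK_\chi$. By
\eqref{T2} and Lemma \ref{ward}, we get
$\Res\widetilde R=-\sum_\chi\partial_\lambda\log F_\chi$. The second formula of
\eqref{ZD} follows.
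\end{proof}

\section{Degenerations of theta functions and period determinants}
\label{degeneration}

\subsection{The nodal curve}
Let $I\subset\{1,\dots,m\}$ satisfy
$$
\prod_{j\in I}\rho_j=1,\qquad \sum_{j\in I}q_j(\one)\in\ZZ .
$$
Then $\sum_{j\in I}q_j(\chi)\in\ZZ$ for all $\chi$. Put $d_I=\sum_{j\in I}d_j$.
Take $p\in\tilde X$ away from the other branch points, and distinct
$\mu_j\in\CC$. We set
$$
\lambda_j=p+t\mu_j\quad(j\in I),\qquad x=p+tx',
$$
and let $t>0$ tend to $0$. The base degenerates to the union of $X$ and the
$x'$-line. The curve $C$ degenerates as in (F5) to the union of two $G$-coverings
$C^{(1)}\to X$ and $C^{(2)}\to\PP^1$. They meet at the $n$ points over $x=p$,
$x'=\infty$.

These coverings may be disconnected. Let $C_i$ be a component of $C^{(i)}$, with
genus $g_i$ and group $G_i$, and put $k_i=[G:G_i]$. We have $G=G_1G_2$. The dual
graph $\Gamma$ has the vertices $G/G_1\sqcup G/G_2$ and the edges $G$. Hence
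$$
g=k_1g_1+k_2g_2+b,\qquad b=n-k_1-k_2+1 .
$$

By Lemma \ref{exponents}, the data
$(e_\chi,\sum_{j\notin I}q_j(\chi)\lambda_j)$ and $\sum_{j\in I}q_j(\chi)\mu_j$
define invariant characteristics on $C_1$ and $C_2$. Away from the nodes, their
line bundles have the same multipliers as $L$. We denote the objects attached to
$C_i$ by $Z_i,D_i,\kappa_i,\epsilon_i$, and those attached to $\chi|_{G_i}$ by
$L^{(i)}_\chi,\Psi^{(i)}_\chi,F^{(i)}_\chi$.

We use a symplectic basis as in (F5), in which the bases of the components of
$C^{(i)}$ are translates of that of $C_i$. By (F2), $e$ restricts on each
component to its characteristic, modulo integers. Sections of $L$ are single
valued functions of $x$ around the circles $|x-p|=\mathrm{const}$. So (F2) also
shows that we may take $\alpha_k=0$ for the vanishing cycles.

We need one elementary fact. The character table of an abelian group of order
$k$, multiplied by its transpose, is $k$ times a permutation matrix. Let $\chi$
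run over the extensions to $G$ of one character of $G_i$, and $\rho$ over
representatives of $G/G_i$. Then it follows that
\begin{equation}\label{table}
\det(\chi(\rho))\sim k_i^{k_i/2}.
\end{equation}

\subsection{The limit of $Z$}

\begin{proposition}\label{limZ}
We have $\lim_{t\to0}t^{-d_I/2}Z\sim Z_1^{k_1}Z_2^{k_2}$.
\end{proposition}

\begin{proof}
Let $\ell_i$ be $h^0$ of the line bundle on $C_i$. Take a small disc on $C_i$,
and one translate of it on each component of $C^{(i)}$. Put $\ell_i$ positive and
$\ell_i$ negative variables in each of these discs. This gives a list
$\uu=\uu^{(1)}+\uu^{(2)}$ with $r=k_1\ell_1+k_2\ell_2$. On $C^{(2)}$ we write
half-differentials in terms of $\sqrt{dx'}$.

By (F5) and dominated convergence, only the terms of $\vartheta_C[e]$ whose last
$b$ summation indices are zero survive in the limit. With \eqref{EW}, we see that
$\Psi_C[e](\uu)$ tends to the product of the leading terms on all components, up
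to $\mathbb U$. By Proposition \ref{factor}, this product is
\begin{equation}\label{limleft}
\prod_{i=1,2}Z_i^{k_i}\,|G_i|^{-k_i\ell_i}\,\Pi_i .
\end{equation}
Here $\Pi_i\ne0$ is the product, over the components of $C^{(i)}$, of the
exterior product of the leading terms belonging to the characters of $G_i$.

Now consider a factor $\Psi_\chi(\uu_\chi)$ of \eqref{Phi}. Suppose that
$\uu^{(2)}_\chi$ has $\ell$ entries, and put
$c=\deg\uu_\chi^{(2)}+\sum_{j\in I}q_j(\chi)$. The prime forms between the points
tending to $p$ give the power of $t$ with exponent
$\frac12(c^2-\ell-\sum_{j\in I}q_j(\chi)^2)$. The passage to $\sqrt{dx'}$ gives
$t^{\ell/2}$. Hence
\begin{equation}\label{limPsi}
t^{\frac12\sum_{j\in I}q_j(\chi)^2}\,\Psi_\chi(\uu_\chi)\longrightarrow
\Psi^{(1)}_\chi(\uu^{(1)}_\chi)\,\Psi^{(2)}_\chi(\uu^{(2)}_\chi)
\end{equation}
up to a factor in $\mathbb U$; for $c\ne0$ the limit is zero. The factor depends
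only on $\chi$ and on the numbers of variables of each kind.

By Lemma \ref{lead}, the limit vanishes unless $\uu^{(i)}_\chi$ has at least
$h^0(L^{(i)}_\chi)$ positive variables. Since
$\sum_\chi h^0(L^{(i)}_\chi)=k_i\ell_i$, only products of leading terms survive.
So $t^{d_I/2}\Phi(\uu)$ tends, up to $\mathbb U$, to $n^{-r}\Pi'_1\Pi'_2$. Here
$\Pi'_i$ is the exterior product on $C^{(i)}$ of the leading terms of the
$\Psi^{(i)}_\chi$, $\chi\in\widehat G$.

The function $\Pi'_i$ is a product of two determinants of size $k_i\ell_i$, one
for each sign of the variables. An eigensection on $C_i$ has $k_i$ extensions to
eigensections on $C^{(i)}$. They are related to its translates supported on
single components by the matrix in \eqref{table} or its conjugate. This applies
to $2\ell_i$ basis sections, so $\Pi'_i\sim k_i^{k_i\ell_i}\Pi_i$. As
$n=k_i|G_i|$, comparison with \eqref{limleft} proves the proposition.
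\end{proof}

\subsection{The limit of $D$}

\begin{proposition}\label{limD}
We have
$\lim_{t\to0}t^{-d_I}\kappa D\sim(\kappa_1D_1)^{k_1}(\kappa_2D_2)^{k_2}$.
\end{proposition}

\begin{proof}
Let $\Xi$ be the set of characters which are nontrivial on both $G_1$ and $G_2$.
The $b$ vectors $(\chi(\rho))_{\rho\in G}$, $\chi\in\Xi$, form a basis of
$H_1(\Gamma,\CC)\subset\CC^G$. So the $\chi$-part of the fiber at $t=0$ in (F5)
is spanned by the holomorphic $\chi$-differentials on $C^{(1)}$ and $C^{(2)}$
and, for $\chi\in\Xi$, by one differential $\eta'_\chi$ with residues
$\chi(\rho)$ over $p$. We claim that, up to a root of unity,
\begin{equation}\label{limF}
t^{-\frac12\sum_{j\in I}a_j(\chi)(1-a_j(\chi))}F_\chi\longrightarrow
\begin{cases}F_\chi^{(1)}\wedge F_\chi^{(2)}&\chi\notin\Xi,\\
F_\chi^{(1)}\wedge F_\chi^{(2)}\wedge\eta'_\chi&\chi\in\Xi.\end{cases}
\end{equation}
It suffices to evaluate both sides on $r_\chi$ linear forms which are continuous
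and independent at $t=0$.

If $\chi|_{G_2}=\one$, then $a_j(\chi)=0$ for $j\in I$, and the claim is clear.
Otherwise put $a=\sum_{j\in I}a_j(\chi)\ge1$. Place $a-1$ variables on $C_2$,
using $dx'$, and the others on $C_1$. The points tending to $p$ have total
coefficient $-1$. The exponent of $t$ in $F_\chi$ is therefore
$$
\tfrac12\Big(1-(a-1)-\sum_{j\in I}a_j(\chi)^2\Big)+(a-1)
=\tfrac12\sum_{j\in I}a_j(\chi)(1-a_j(\chi)).
$$
The coefficient of this power is, up to a root of unity,
$$
F^{(2)}_\chi\cdot N^{-1}\Big\langle x_1+\dots+x_{r_\chi-a+1}-p
-\sum_{j\notin I}a_j(\chi)\lambda_j\Big\rangle_{f_\chi}.
$$
If $\chi|_{G_1}=\one$, then $f_\chi\equiv\delta$, and the second factor is
$\pm F^{(1)}_\chi$ by \eqref{N}. If $\chi\in\Xi$, we replace the evaluation at
$x_1$ by $\frac1{2\pi i}\oint$ along a fixed circle around $p$. The residue of the
second factor is $F^{(1)}_\chi$ up to a root of unity. This proves \eqref{limF}.

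We pair \eqref{limF} with the $A$-cycles. By \eqref{weight}, the total power of
$t$ is $t^{-d_I}$. The limiting matrix is block triangular. By \eqref{table}, the
block of $C^{(i)}$ contributes $k_i^{k_ig_i/2}D_i^{k_i}$. The block of the
vanishing cycles contributes $(2\pi i)^b\det(\chi(\rho))$, where $\chi\in\Xi$ and
$\rho$ runs over the edges outside a spanning tree.

The last determinant compares our basis of $H_1(\Gamma,\CC)$ with an integral
basis. For the standard bilinear form of $\CC^G$, our basis has Gram determinant
$\pm n^b$. By Kirchhoff's theorem, the Gram determinant of an integral basis is
the number of spanning trees. Now $\Gamma$ is the complete bipartite graph
$K_{k_1,k_2}$ with each edge repeated $n/k_1k_2$ times. So this number is
$$
(n/k_1k_2)^{k_1+k_2-1}k_1^{k_2-1}k_2^{k_1-1}=|G_1|^{k_1}|G_2|^{k_2}/n .
$$
Altogether we have
$$
\lim_{t\to0}t^{-d_I}D\sim(2\pi)^bn^{(b+1)/2}
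\prod_{i=1,2}|G_i|^{-k_i/2}k_i^{k_ig_i/2}D_i^{k_i}.
$$
Since $g=k_1g_1+k_2g_2+b$, the numerical factor is
$\kappa_1^{k_1}\kappa_2^{k_2}/\kappa$.
\end{proof}

Propositions \ref{constant}, \ref{limZ} and \ref{limD} give the recursive
relation
\begin{equation}\label{recursion}
\epsilon\sim\epsilon_1^{k_1}\epsilon_2^{k_2}.
\end{equation}

\section{Thomae's formula and Thomae's constant for an arbitrary base curve}

We first construct the markings for which we compute $\epsilon$ exactly.
Suppose that $\rho_1,\dots,\rho_m$ generate $G$. Equivalently, $C\to X$ does not
factor through a nontrivial unramified covering of $X$.

Move the branch points into a disc $\mathbb D\subset X$. The monodromy over
$X-\mathbb D$ is an element of $\operatorname{Hom}(H_1(X,\ZZ),G)$. Dragging
$\lambda_j$ along a loop $\gamma$ multiplies it by the homomorphism
$c\mapsto\rho_j^{\pm(c,\gamma)}$, and these homomorphisms generate the whole
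group. So we can move the branch points until the covering is trivial over
$X-\mathbb D$. After that we can take
$$
\lambda_j=p+t\mu_j,\qquad o=p+t\mu_0,\qquad
\mu_0>\mu_1>\dots>\mu_m\ \text{ real},
$$
with $t>0$ small. This is the situation of Section \ref{degeneration} with
$I=\{1,\dots,m\}$, $C^{(1)}=X\times G$ and $b=0$. We write $C^0$ for the connected
covering $C^{(2)}$ of $\PP^1$. We take the logarithms of the prime forms which
become real as $t\to0$, and real logarithms for $C^0$.

The function field of $C^0$ is generated by $x'$ and the functions
$\prod_j(x'-\mu_j)^{a_j(\chi)}$, which are real near $\mu_0$. So complex
conjugation lifts to an involution $\iota$ of $C^0$ fixing the base point. As
$\iota$ reverses the intersection form, the $\iota$-invariant cycles form a
primitive Lagrangian sublattice. Choose a symplectic basis $\{A^0_k,B^0_k\}$ in
which the $A^0_k$ span this sublattice. The determinant $D^0$ of $C^0$ is then
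real by \eqref{D0}, and we choose the basis so that $D^0>0$. Define an integral
matrix $H$ by
$$
B^0_k+\iota B^0_k=\sum_lH_{kl}A^0_l .
$$
Let $e^0=(\alpha^0,\beta^0)$ be the characteristic of $C^0$. It can be read off
from the exponents $q_j(\one)$ by (F2).

Label the sheets over $X-\mathbb D$ by $G$, where the sheet $1$ is reached from
$o$ in the positive real direction. As a symplectic basis of $C$, take the lifts
$\rho A_k,\rho B_k$ of the basis of $X$, ordered lexicographically by $(k,\rho)$,
followed by the $A_k^0,B_k^0$. All $L_\chi$ have the same multipliers over
$X-\mathbb D$. Hence for some $\xi\in\RR^{2h}$ we can take
\begin{equation}\label{standard}
e_\chi=\xi,\qquad f_\chi=\delta,\qquad e=(\xi,\dots,\xi;e^0).
\end{equation}

\begin{definition}
A marking is \emph{standard} if it is obtained from the above one by moving the
branch points.
\end{definition}

By construction, a standard marking exists whenever the $\rho_j$ generate $G$.

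\begin{theorem}\label{main}
Let $C\to X$ be an abelian covering of degree $n$, where $C$ and $X$ have genus
$g$ and $h$. Let $e$ be an invariant characteristic.
\begin{enumerate}
\item For every list $\uu$ of degree zero we have
$$
\Psi_C[e](\uu)^2=\epsilon\,(2\pi)^{nh-g}\,n^{-(g+1)/2}\prod_jn_j^{n/(4n_j)}
\cdot D\cdot\Phi(\uu)^2 .
$$
The constant $\epsilon$ is independent of the branch points and has absolute
value one. It is a root of unity if $e$ is rational. In particular,
$\vartheta_C[e](0)=0$ unless $e$ is equi-distributed, and in that case
\begin{equation}\label{thomae}
\vartheta_C[e](0)^2=\epsilon\,\kappa\,D
\prod_{i<j}E(\lambda_i,\lambda_j)^{2\sum_\chi q_i(\chi)q_j(\chi)}
\prod_\chi\vartheta_X[e_\chi](\fq_\chi)^2 .
\end{equation}
\item Suppose that the $\rho_j$ generate $G$ and that the marking is standard.
Then $\epsilon$ is the eighth root of unity
$$
\epsilon=\ee\big(\tfrac12\alpha^0H\tr\alpha^0\big)
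\bigg(\frac{n^{n/2}}{\det(\chi(\rho))_{\rho\in G,\,\chi\in\widehat G}}\bigg)^h .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Propositions \ref{factor} and \ref{constant}, it remains to show that
$\epsilon\sim1$. By Lemma \ref{marking} we may use any marking. For the trivial
covering we have $Z=D=\kappa=1$. A covering of $\PP^1$ with an invariant
characteristic is determined, up to moving the branch points, by the data
$(\rho_j,q_j(\one))$. We call two data $(\rho,q),(\rho^{-1},-q)$ a \emph{pair}.

\emph{Step 1: $X=\PP^1$ and the data consist of pairs.} For one pair we have
$g=0$, $n_1=n_2=n$ and $\kappa=1$. Proposition \ref{factor} with $r=0$ gives
$Z=(\lambda_1-\lambda_2)^{d_1}$. By \eqref{D0} and \eqref{weight},
$D=(\lambda_1-\lambda_2)^{2d_1}$. So $\epsilon=1$. For several pairs, apply
\eqref{recursion} with one pair as $I$, and use induction.

\emph{Step 2: $X=\PP^1$.} Let $C^*$ have the data $(\rho_j^{-1},-q_j(\one))$.
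It is the curve $C$ with the inverse action of $G$, the characteristic $-e$ and
the exponents $-q_j(\chi)$. Its functions $\Psi_C$ and $\Phi$ are obtained from
those of $C$ by replacing $\uu$ by $-\uu$. Thus $Z^*=Z$. Also
$F^*_\chi=F_{\chi^{-1}}$, so $D^*=\pm D$ and $\epsilon^*=\pm\epsilon$.

Consider the covering with $2m$ branch points whose data are those of $C$
together with those of $C^*$. Its constant is $\sim1$ by Step 1. Applying
\eqref{recursion} with the points of $C^*$ as $I$, we see that its constant is
also $\sim\epsilon\epsilon^*$. Hence $\epsilon^2\sim1$, and so $\epsilon\sim1$.

\emph{Step 3: the $\rho_j$ generate $G$.} In the degeneration constructed above,
$C_1\to X$ is trivial and $C_2=C^0$. So $\epsilon\sim1$ by \eqref{recursion} and
Step 2.

\emph{Step 4: the general case.} Insert a pair of new branch points in a small
disc, without changing $e_\one$ or the covering outside the disc. By
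\eqref{recursion} and Step 1, this does not change $\epsilon$ modulo $\mathbb U$.
Doing so for a set of generators $\rho$ of $G$, we are reduced to Step 3.

(2) We first consider $C^0$. Its normalized differentials $w$ and its
bidifferential $W$ are real near the base point, because the $A$-cycles are
$\iota$-invariant. Also $\operatorname{Re}\tau^0=H/2$. Let $\uu$ be real. Then
$\Phi(\uu)$ is real, and $\cE(\uu)$ is real by \eqref{EW}. By Proposition
\ref{factor}, $\vartheta_{C^0}[e^0](z)/Z^0$ is real at $z=\int_\uu w$. For long
lists these $z$ fill an open set of real vectors, so the function is real for all
real $z$.

This function is a Fourier series in $z$. The coefficient of
$\ee(\alpha^0\tr z)$ is nonzero. So $-\alpha^0$ is also a frequency, that is,
$2\alpha^0$ is integral, and the two coefficients are conjugate. Their product
$\ee(\alpha^0\tau^0\tr\alpha^0)/(Z^0)^2$ is therefore positive. Since $D^0>0$ and
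$|\epsilon^0|=1$, we get $\epsilon^0=\ee(\frac12\alpha^0H\tr\alpha^0)$.

To pass to $C$, we repeat the computations of Section \ref{degeneration} for the
standard marking. As $Z$ is continuous in $\xi$, we may assume
$\vartheta_X[\xi](0)\ne0$. Put all variables near $o$. Then $\Psi_C[e](\uu)$ tends
to $\vartheta_X[\xi](0)^n\Psi_{C^0}[e^0](\uu)$. By our choice of logarithms, the
limit in \eqref{limPsi} is exactly
$\vartheta_X[\xi](0)\Psi^{(2)}_\chi(\uu_\chi)$. Hence $t^{-d_I/2}Z\to Z^0$.

In $F_\chi$, put $x_1,\dots,x_h$ on the sheet $1$ and the other variables near
$o$. For $\chi\ne\one$ and $k\le h$, the prime forms between $x_k$ and the points
tending to $p$ multiply to $E(x_k,p)^{-1}$ in the limit. By \eqref{N}, the limit
in \eqref{limF} is then exactly $\det(v_k(x_l))\,F_\chi^{(2)}$. With our
orderings, the limiting period matrix consists of $h$ diagonal blocks
$(\chi(\rho))$, followed by the period matrix of $C^0$. Hence
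$t^{-d_I}D\to\det(\chi(\rho))^hD^0$.

Finally $\kappa=n^{-nh/2}\kappa^0$, and the formula follows. It gives an eighth
root of unity, because $2\alpha^0$ is integral and
$\det(\chi(\rho))^2=\pm n^n$.
\end{proof}

\begin{remark}
For $r\ge g$ the vectors $\int_\uu w$ fill an open subset of $\CC^g$. So part (1)
concerns the whole function $\vartheta_C[e](z)$, and is not empty when the theta
constant vanishes. The theorem determines $Z^2$; we do not determine the sign of
$Z$ in general.
\end{remark}

\section{Examples}

\subsection{Triple coverings of $\PP^1$}
Let $h=0$ and $n=3$. Then $g=m-2$ and $\kappa=(2\pi\cdot3^{1/4})^{-g}$. We use
the notation of \cite{MT}, except that we continue to normalize along the
$A$-cycles. Put $c_j=1$ or $-1$ according as the branching index at $\lambda_j$
is $1/3$ or $2/3$. For the characteristic $\Lambda+\varrho$ with
$\Lambda=\sum k_je_j$, we have $3q_j(\chi)\equiv\pm c_j(k_j+k)$ modulo $3$. Here
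the sign is fixed, and $k$ runs over $\mathbb F_3$ as $\chi$ varies. So our
notion of equi-distribution is that of \cite{MT}.

By \eqref{D0}, the exponent of $\lambda_i-\lambda_j$ in the cube of
\eqref{thomae} is $3\sum_\chi(2q_iq_j+a_ia_j)$. For $c_i=c_j$ it is $3$ or $1$,
and for $c_i\ne c_j$ it is $0$ or $2$, according as $k_i=k_j$ or not. This gives
the difference product $\Delta(\Sigma,\Lambda)$ of \cite{MT}. Thus
$$
\vartheta[\Lambda+\varrho](0)^6=\kappa_\Lambda\,\Delta(\Sigma,\Lambda)\det P^3,
\qquad|\kappa_\Lambda|=\big((2\pi)^33^{3/4}\big)^{-g}.
$$

Let $\rho$ generate $G$ and put $\omega=\ee(1/3)$. The basis attached in
\cite{MT} to a marked binary tree has one pair $A_v$, $B_v=\rho^{\pm1}A_v$ for
each inner vertex $v$. This pair spans the image $H_v\simeq\ZZ[\omega]$ of the
homology of the part of $C$ over the pair of pants around $v$. The $v$-component
of $\Lambda+\varrho$ is congruent to $(\alpha_v,-\alpha_v)$. Here
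$\alpha_v=\frac12$ if the $v$-component of $\Lambda$ is zero, and
$\alpha_v=\pm\frac16$ otherwise. Let $\nu(\Lambda)$ be the number of $v$ with
$\alpha_v=\frac12$.

Deform the tree into the upper half plane, with real terminals
$\lambda_1>\dots>\lambda_m$, and write all factors of $\Delta(\Sigma,\Lambda)$ as
$\lambda_i-\lambda_j$ with $i<j$. The main theorem of \cite{MT} gives the sixth
power of the following identity.

\begin{corollary}
For the basis attached to a marked binary tree,
$$
\kappa_\Lambda=\pm\,\omega^{\nu(\Lambda)}
\Big((2\pi)^33^{3/4}\exp\frac{11\pi i}{12}\Big)^{-g},
$$
where the sign is independent of $\Lambda$.
\end{corollary}

\begin{proof}
Replace one pair $(A_v,B_v)$ by $(\rho A_v,\rho B_v)$. This fixes the
characteristic modulo integers. By the transformation formula in the $v$-th
variable, it multiplies $\vartheta^6/\det P^3$ by a constant which can be
computed in genus one. There, at $\tau=\omega$, the replacement is induced by an
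automorphism, and it changes neither $\tau$ nor $\det P^3$. So the constant is
$1$. (For $\alpha_v=\frac12$, use $\vartheta'(0)^6/\det P^9$.)

The pairs of pants can be taken symmetric under complex conjugation. Then $\iota$
acts on $H_v$ by $z\mapsto u\bar z$ with a unit $u$. It fixes the ramification
points, hence the $(1-\rho)$-torsion of the Jacobian. So $u\equiv-1$ modulo
$\sqrt{-3}$. After the above replacements, we may assume $\iota A_v=-A_v$ and
$\iota B_v=A_v+B_v$. Then $\det P\in i^g\RR$, and $\operatorname{Re}\tau$ is
$-\frac12$ times the identity matrix.

The term of $\vartheta[\alpha,-\alpha](0)$ with index $l+\alpha$, $l\in\ZZ^g$,
has the phase
$$
\prod_v\ee\big(-\tfrac54\alpha_v^2-\tfrac14l_v(l_v+6\alpha_v)\big)
=\pm\prod_v\ee\big(-\tfrac54\alpha_v^2\big),
$$
because $6\alpha_v$ is odd. So $\vartheta^6$ has the phase
$\omega^{\nu(\Lambda)}\ee(-5g/24)$. Dividing by the phase $\pm i^g$ of
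$\det P^3$, we obtain the corollary.
\end{proof}

\subsection{The $\Theta$-$\theta$ identity}
Let $X=\CC/(\ZZ+T\ZZ)$, $\delta=(\frac12,\frac12)$ and
$\theta=\vartheta_X[\delta]$. Then $E(x,y)=\theta(x-y)/\theta'(0)$, $\sigma=1$ and
$N=\theta'(0)$. Glue $n$ copies of $X$ cyclically along a slit from $\lambda_1$
to $\lambda_2$. We get a curve $C$ of genus $n$, and we take the copies of $A,B$
as its symplectic basis. For $a=k/n$ with $0<k<n$, put
$$
\eta_k=\frac{\theta(x-a\lambda_1-(1-a)\lambda_2)}
{\theta(x-\lambda_1)^a\,\theta(x-\lambda_2)^{1-a}}\,dx .
$$
We use the branch which tends to $dx$ as the slit shrinks. The following identity
was conjectured in \cite[(2.24)]{MMW} for half-integral $\xi$.

\begin{corollary}
For all $n\ge2$ and $\xi\in\RR^2$,
$$
\vartheta_C[\xi,\dots,\xi](0)=\Big(\prod_{k=1}^{n-1}\int_A\eta_k\Big)^{1/2}
\prod_{k=-(n-1)/2}^{(n-1)/2}\vartheta_X[\xi]\Big(\frac kn(\lambda_1-\lambda_2)\Big),
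$$
where the square root tends to $1$ as the slit shrinks.
\end{corollary}

\begin{proof}
The marking is standard, $C^0$ is rational, and $q_2(\chi)=-q_1(\chi)$. We have
$\kappa=n^{-n/2}$, so Theorem \ref{main}(2) gives
$\epsilon\kappa=\det(\chi(\rho))^{-1}$. For $a_1(\chi)=a=k/n$ we have
$F_\chi=E(\lambda_1,\lambda_2)^{a(1-a)}\eta_k$. Hence
$$
D=\det(\chi(\rho))\,E(\lambda_1,\lambda_2)^{2d_1}\prod_k\int_A\eta_k .
$$
The prime forms in \eqref{thomae} cancel, and we obtain the square of the
identity. If $\vartheta_X[\xi](0)\ne0$, the sign is found by shrinking the slit.
The remaining case follows by continuity in $\xi$.
\end{proof}

\subsection{Prym varieties}
Suppose that the $\rho_j$ generate $G$, the marking is standard and $e$ is
equi-distributed. Let $g_0=g-nh$ be the genus of $C^0$. For $\nu\in\ZZ^h$, put
\begin{gather*}
R_\nu=\Big\{u=(u_1,\dots,u_n)\in(\ZZ^h-\nu/n)^n\ \Big|\ \sum_iu_i=0\Big\},\\
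\vartheta^{\mathrm{Prym}}_\nu=\sum_{u\in R_\nu}\ \sum_{u^0\in\ZZ^{g_0}+\alpha^0}
\ee\big(\tfrac12(u,u^0)\,\tau\tr(u,u^0)+u^0\tr\beta^0\big).
\end{gather*}
The lattice $R_0$ is the sum of $h$ root lattices of type $A_{n-1}$, and the
$R_\nu$ are its cosets in the dual lattice. The kernel of
$H_1(C,\ZZ)\to H_1(X,\ZZ)$ consists of the cycles whose $A$- and $B$-coordinates
both lie in $R_0\oplus\ZZ^{g_0}$. So the $\vartheta^{\mathrm{Prym}}_\nu$, with
$\nu$ modulo $n$, are the values at the origin of the standard basis of theta
functions on the Prym variety of $C\to X$ with its induced polarization.

\begin{corollary}
Put $z_\chi=\int_{\fq_\chi}v$, and index the entries of $u$ by $\widehat G$. Then
$$
\vartheta^{\mathrm{Prym}}_\nu=(\epsilon\kappa D)^{1/2}
\prod_{i<j}E(\lambda_i,\lambda_j)^{\sum_\chi q_i(\chi)q_j(\chi)}
\sum_{u\in R_\nu}\ee\Big(\sum_\chi\big(\tfrac12u_\chi T\tr u_\chi+u_\chi\tr z_\chi\big)\Big).
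$$
Here $\epsilon$ is given by Theorem \ref{main}(2), and the square root is the
same for all $\nu$.
\end{corollary}

\begin{proof}
Take $\xi=(0,z)$ with $z\in\RR^h$ in \eqref{standard}. The number $Z$ is
continuous in $z$, and $Z^2=\epsilon\kappa D$ is independent of $z$ by Theorem
\ref{main}(2). So $Z$ is independent of $z$. We compare the coefficients of
$\ee(\nu\tr z)$ in the case $r=0$ of Proposition \ref{factor}.

The form $\pi^*v_k$ is the sum of the normalized differentials belonging to the
cycles $\rho A_k$. Its periods along $\rho B_l$ and $B^0_l$ are $T_{kl}$ and $0$.
Therefore the coefficient on the left is
$\ee(\nu T\tr\nu/2n)\,\vartheta^{\mathrm{Prym}}_\nu$. By \eqref{weight} we have
$\sum_\chi z_\chi=0$. So the coefficient in $\prod_\chi\vartheta_X[\xi](z_\chi)$
is $\ee(\nu T\tr\nu/2n)$ times the sum over $R_\nu$ in the statement.
\end{proof}

For $(n,h,m)=(3,1,4)$, a formula of this kind with a theta series of the lattice
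$A_2$ was proved by Nakano \cite[Theorem B]{Nk}.

\end{document}
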